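\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\inter}{int}
\renewcommand{\epsilon}{\varepsilon}

\title[Physical measures from a volume estimate]{A short construction
  of physical measures for mostly sectionally expanding flows}
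\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Araujo, Salgado and Sousa showed that, for a partially hyperbolic
  attracting set of a $C^2$ vector field with slow recurrence to
  equilibria, non-uniform sectional expansion on a set of positive
  volume is equivalent to that set being covered by the basins of
  finitely many ergodic hyperbolic SRB measures. We give a short proof.
  Existence, finiteness and the covering property all come from one
  upper bound for Lebesgue measure at hyperbolic times. No Poincar\'e
  maps, limit disks or Hopf argument are needed.

  The same estimates show that slow recurrence can be dropped when the
  equilibria are hyperbolic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

A flow $\phi_t$ on a compact manifold $M$ can be studied through the
average behavior of an orbit picked at random with respect to the
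volume $\Leb$. The \emph{basin} of an invariant probability measure
$\mu$ is the set
\[
  B(\mu)=\Big\{x\in M:\ \frac1t\int_0^t\delta_{\phi_sx}\,ds
  \xrightarrow[t\to\infty]{}\mu\ \text{ in the weak$^*$ topology}\Big\},
\]
and $\mu$ is \emph{physical} when $\Leb(B(\mu))>0$. For Axiom~A
systems, finitely many such basins fill almost all of $M$
\cite{Si72,BR75}. Alves, Bonatti and Viana \cite{ABV} obtained a
corresponding result for the non-uniformly expanding orbits of
partially hyperbolic diffeomorphisms.

Vector fields present two further obstacles. The flow direction lies in
the center-unstable bundle but is not expanded, and regular orbits may
accumulate on equilibria. Araujo, Salgado and Sousa \cite{ASS} dealt
with both by running the construction of \cite{ABV} along Poincar\'e
maps between shrinking cross-sections. Our purpose is to prove their
main theorem by a more direct route.

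\subsection{Statements of the results}

Throughout, $M$ is a closed connected Riemannian manifold and $\phi_t$
is the flow of a $C^2$ vector field $G$ on $M$.

\subsubsection{Partially hyperbolic attracting sets}

Let $U$ be an open set with $\overline{\phi_t(U)}\subset U$ for $t>0$,
and let $\Lambda=\bigcap_{t>0}\overline{\phi_t(U)}$ be its attracting
set. We assume that $\Lambda$ is \emph{partially hyperbolic}: there are
a continuous invariant splitting $T_\Lambda M=E^s\oplus E^{cu}$, with
dimensions $d_s\ge1$ and $d_{cu}\ge2$, and $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:ph}
  \|D\phi_t|_{E^s_x}\|\le\lambda^t,\qquad
  \|D\phi_t|_{E^s_x}\|\,\|(D\phi_t|_{E^{cu}_x})^{-1}\|\le\lambda^t
  \qquad(x\in\Lambda,\ t\ge0).
\end{equation}
(One may allow a multiplicative constant here. An adapted metric
\cite{Go07} is then used in the definition of the cones below and in
(C2), and nowhere else.) The $E^s$-component of $G$ is bounded and
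invariant, so it vanishes. Thus $G\in E^{cu}$ on $\Lambda$.

We extend the splitting continuously to $U$. No invariance is required
of the extension, and only its values near $\Lambda$ will matter. Let
$\sing$ denote the set of equilibria in $U$; all of them belong to
$\Lambda$.

An ergodic measure $\mu$ on $\Lambda$ is \emph{hyperbolic} if its
Lyapunov exponents along $E^{cu}$ are positive, apart from one zero
exponent in the flow direction. It is \emph{SRB} if its conditional
measures on unstable manifolds are absolutely continuous. As in
\cite{ASS}, it is a \emph{$cu$-Gibbs state} if
\begin{equation}\label{eq:gibbs}
  h_\mu(\phi_1)=\int\log|\det D\phi_1|_{E^{cu}}|\,d\mu>0 .
\end{equation}

\subsubsection{Sectional expansion and recurrence to equilibria}

Put
\[
  \Gamma_t(x)=\log\big\|\wedge^2(D\phi_t|_{E^{cu}_x})^{-1}\big\|.
\]
A set $\Omega\subset U$ is \emph{non-uniformly $2$-sectionally
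expanding} for $\phi_T$ if there is $c_0>0$ such that
\begin{equation}\tag{NU2SE}\label{eq:NUE}
  \limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\Gamma_T(\phi_{iT}x)\le-c_0
  \quad\text{for $\Leb$-a.e. }x\in\Omega .
\end{equation}
It has \emph{slow recurrence} if for each $\epsilon>0$ there is
$\delta\in(0,1)$ such that
\begin{equation}\tag{SR}\label{eq:SR}
  \limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}
  -\log d_\delta(\phi_ix,\sing)<\epsilon\quad\text{for all }x\in\Omega .
\end{equation}
Here $d_\delta$ is the distance when this is at most $\delta$, and is
$1$ otherwise. The version in \cite{ASS}, which uses a continuous
truncation, implies this one. The condition is automatic if
$\sing=\emptyset$.

\begin{maintheorem}[Araujo--Salgado--Sousa]\label{thm:A}
  Let $\Lambda$ be a partially hyperbolic attracting set of a $C^2$
  vector field, and let $\Omega\subset U$ be a measurable set of
  positive volume satisfying \eqref{eq:SR}. The following are
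  equivalent.
  \begin{enumerate}
  \item $\Omega$ satisfies \eqref{eq:NUE} for some $T>0$.
  \item There are finitely many ergodic hyperbolic physical/SRB
    measures $\mu_1,\dots,\mu_p$ supported in $\Lambda$, all of them
    $cu$-Gibbs states, such that
    $\Leb\big(\Omega\setminus\bigcup_iB(\mu_i)\big)=0$.
  \end{enumerate}
  Moreover, (2) implies \eqref{eq:NUE} for every sufficiently large $T$.
\end{maintheorem}

\begin{remark}\label{rmk:T}
  The theorem is announced in \cite{ASS} with $T=1$. The direct
  implication there is the case $T=1$ of (1)$\Rightarrow$(2). The
  converse is proved there for a suitable $T$, and
  Example~\ref{ex:T} shows that this freedom is necessary.
\end{remark}

We do not assume in Theorem~\ref{thm:A} that the equilibria are
hyperbolic. If they are, the recurrence hypothesis is redundant.

\begin{maintheorem}\label{thm:B}
  If every equilibrium in $\Lambda$ is hyperbolic, then
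  Theorem~\ref{thm:A} holds without assumption \eqref{eq:SR}.
\end{maintheorem}

This confirms, for hyperbolic equilibria, the part of
\cite[Conjecture~1]{AS} that concerns Theorem~\ref{thm:A}. We do not
treat the weak variants of \eqref{eq:NUE} in \cite{ASS,AS}, where
$\liminf$ replaces $\limsup$.

\subsection{Comments}

\subsubsection{Idea of the proof}

There are two simplifications. The first is geometric. We iterate disks
of dimension $d_{cu}-1$, transverse to $G$, by the map $f=\phi_T$
itself, and we measure vectors in units of $|G|$. In these units the
flow direction is isometric and the equilibria are infinitely far away.
Backward contraction at hyperbolic times then amounts to summing a
geometric series. This replaces the cross-sections, the flight-time
estimates and the linearization near equilibria in \cite{ASS}.

The second concerns measures. Let $\nu_n$ be the averaged push-forward,
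at hyperbolic times, of normalized volume on a compact subset $K$ of
such a disk. Let $W(Z)$ be the local weak-stable saturation of a set
$Z$ lying away from the equilibria. We prove that
\begin{equation}\label{eq:idea}
  \limsup_{n\to\infty}\nu_n(Z)\le C\Leb(W(Z)),
  \qquad\text{with $C$ independent of $K$.}
\end{equation}
Unions of basins are saturated. So \eqref{eq:idea} bounds their volume
from below, which gives finiteness. It also prevents $\nu_n$ from
accumulating on the Birkhoff generic points without charging them,
which gives existence and the covering property. This replaces the
curvature bounds, limit disks, cylinders, disintegration and Hopf
argument of \cite{ABV,ASS}.

Up to this point we use only calculus and the ergodic theorem. Once the
physical measures are in hand, we recognize them as SRB measures by
three general facts on entropy, stated in Theorem~\ref{thm:entropy}.
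None of these asserts the existence of a physical measure.

\subsubsection{Earlier work}

Hyperbolic times, backward contraction and the selection of disjoint
balls are taken from \cite{ABV}, and the counting in
Lemma~\ref{le:pliss} is due to Pliss \cite{Pl72}. Rescaling by $|G|$ is
Liao's idea; see \cite{GY18}. Finiteness through a lower bound on the
volume of invariant sets appears in \cite{Pi11,ADLP}.
Inequality~\eqref{eq:idea} is an analogue, modulo stable sets, of the
uniform integrability and constrictivity conditions for transfer
operators; see \cite{St81,BNNT}. Proposition~\ref{pr:ac} is a form of
the absolute continuity of the stable foliation, and we prove it by the
classical device of approximating holonomies by smooth maps
\cite{PS72}.

Entropy methods have been used to construct SRB measures for singular
flows under stronger hypotheses, such as uniform sectional expansion or
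$d_{cu}=2$; see \cite{LeYa17,ASS,AS}. For diffeomorphisms, the
variational approach of Burguet and Yang \cite{BY}, developed further
by Cao and Mi \cite{CM}, allows weaker expansion than \cite{ABV}. It
relies on F{\o}lner sequences and Gibbs estimates, which we do not
need.

\subsection{Organization of the text}

Section~\ref{sec:aux} fixes the cones and the rescaled metric.
Section~\ref{sec:hyp} describes disks at hyperbolic times, and
Section~\ref{sec:leb} proves \eqref{eq:idea}. Theorem~\ref{thm:A} is
deduced in Section~\ref{sec:A}. The additional argument for
Theorem~\ref{thm:B} is in Section~\ref{sec:B}, and
Section~\ref{sec:ex} contains the example.

\section{Auxiliary results}\label{sec:aux}

Until Subsection~\ref{sec:converse} we assume \eqref{eq:NUE}, and we
write $f=\phi_T$ and $c=c_0/4$. After discarding a null set, $\Omega$
is Borel and the inequality in \eqref{eq:NUE} holds at all of its
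points. The letter $C$ stands for positive constants that depend only
on the system, $T$ and $c_0$, and never on points, disks or iterates.
We write $\alpha\asymp\beta$ for $C^{-1}\beta\le\alpha\le C\beta$. The
Riemannian volume on a submanifold is denoted by $\vol$.

\subsection{Center-unstable cones and Jacobians}

Let $\cC_b(x)=\{v^s+v^{cu}\in E^s_x\oplus E^{cu}_x:|v^s|\le b|v^{cu}|\}$.
Choose $a\in(0,1/4)$ small, and then $V=\overline{\phi_t(U)}$ with $t$
large, so that $f(V)\subset\inter V$. We can arrange that, for some
$\omega\in(0,1)$ and $q\ge1$ and for all $x\in V$:
\begin{enumerate}[(C1)]
\item $Df\,\cC_b(x)\subset\cC_b(fx)$ for $b=a,\,1,\,1/a$;
\item $|Df\,v|\le\omega|v|$ for $v\in T_xM\setminus\cC_{1/a}(x)$;
\item $|u\wedge v|\le e^{\Gamma_T(x)+c}\,|Df\,u\wedge Df\,v|$ whenever
  $u,v$ span a plane in $\cC_a(x)$;
\item $Df^q$ at least halves the distance between any two
  $d_{cu}$-planes in $\cC_2(x)$.
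\end{enumerate}
Distances between planes refer to a fixed Riemannian metric on the
Grassmann bundle. Over $\Lambda$ all four properties hold with room to
spare, by \eqref{eq:ph} and the definition of $\Gamma_T$. For (C4),
view the planes as graphs of linear maps $E^{cu}\to E^s$, on which
$Df^q$ acts linearly with norm at most $\lambda^{qT}$. The properties
extend to $V$ by continuity.

\begin{lemma}\label{le:jac}
  Let $x,y\in V$, and let $F\subset\cC_1(x)$ and $F'\subset\cC_1(y)$ be
  $d_{cu}$-planes. Then, for all $n\ge1$,
  \[
    \left|\log\frac{|\det Df^n|_F|}{|\det Df^n|_{F'}|}\right|
    \le C+C\sum_{k=0}^{n-1}d(f^kx,f^ky).
  \]
\end{lemma}

\begin{proof}
  Put $d_k=d(f^kx,f^ky)$ and $e_k=d(Df^kF,Df^kF')$. If $d_k$ is small,
  some plane in $\cC_2(f^ky)$ lies within $Cd_k$ of $Df^kF$. Since $f$
  is $C^2$, the action of $Df^q$ on the Grassmann bundle is Lipschitz,
  and (C4) gives $e_{k+q}\le e_k/2+Cd_k$. This is also true when $d_k$
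  is not small, because the $e_k$ are bounded. Summing, we get
  $\sum_{k<n}e_k\le C+C\sum_{k<n}d_k$. Finally,
  $F\mapsto\log|\det Df|_F|$ is Lipschitz.
\end{proof}

\subsection{The rescaled metric}

For a tangent vector $v$ at a regular point $x$, set
\[
  |v|_*=\frac{|v|}{|G(x)|},\qquad
  |v|_\perp=\frac{|v\wedge G(x)|}{|G(x)|^2}.
\]
Thus $|v|_\perp$ is the $*$-norm of the component of $v$ orthogonal to
$G$. Let $d_*$ be the distance defined by $|\cdot|_*$, so that
$d\le Cd_*$. Put $L=\sup\|\nabla G\|$. Along a path of $*$-length
$\ell$, the function $\log|G|$ changes by at most $L\ell$ and the unit
field $G/|G|$ turns by at most $L\ell$. Also $\|D\phi_t\|\le e^{L|t|}$
and $Df\,G=G\circ f$. Hence $|G\circ f|\asymp|G|$ and
$|Df\,v|_*\le C|v|_*$. It follows that
\[
  \psi=\Gamma_T+2\log\frac{|G\circ f|}{|G|}
\]
is bounded and $d_*$-uniformly continuous on $V\setminus\sing$. We
write $S_n\psi=\sum_{i<n}\psi\circ f^i$.

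Suppose that $v$ and $G(x)$ lie in a subspace contained in $\cC_a(x)$,
where $x\in V\setminus\sing$. Then
\begin{equation}\label{eq:step}
  |v|_\perp\le e^{\psi(x)+c}\,|Df\,v|_\perp,
  \qquad |Df\,v|_*\le|v|_*+C|v|_\perp .
\end{equation}
The first inequality is (C3). For the second, split $v$ into a multiple
of $G$, whose $*$-norm is preserved by $Df$, and a vector orthogonal to
$G$.

\section{Hyperbolic times and transverse disks}\label{sec:hyp}

\subsection{Frequency of hyperbolic times}

We call $n\ge1$ a \emph{hyperbolic time} for $x\in V\setminus\sing$,
and write $x\in H_n$, if
\[
  S_{n-k}\psi(f^kx)\le-3c(n-k)\qquad\text{for all }0\le k<n .
\]
A smooth embedded closed disk $D\subset V\setminus\sing$ of dimension
$d_{cu}-1$ is \emph{admissible} if, for all $y\in D$,
\[
  T_yD\oplus\RR G(y)\subset\cC_a(y)
  \quad\text{and}\quad|v|_*\le2|v|_\perp\ \text{ for }v\in T_yD .
\]
Each regular point $p\in\Lambda$ has a neighborhood that is smoothly
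foliated by admissible disks: in a chart, take small disks parallel to
$E^{cu}_p\cap G(p)^\perp$.

A \emph{test pair} $(D,K)$ consists of an admissible disk $D$ and a
compact set $K\subset(D\setminus\partial D)\cap\bigcup_{n\ge0}f^n\Omega$
of positive volume in $D$. Given a test pair, let $m$ be the volume on
$D$, normalized so that $m(K)=1$, and define
\[
  \nu_n=\frac1n\sum_{j=1}^nf^j_*\big(m|_{K\cap H_j}\big).
\]

\begin{lemma}\label{le:pliss}
  Let $\theta=c/(2\sup|\psi|)$. Then $\liminf_n\nu_n(M)\ge2\theta$ for
  every test pair.
\end{lemma}

\begin{proof}
  Fix $x\in K$ and put $s_n=-S_n\psi(x)-3cn$. The second term of $\psi$
  telescopes and $|G|$ is bounded above, so \eqref{eq:NUE} gives
  $\liminf s_n/n\ge c$. The sequence $\max_{k\le n}s_k$ increases only
  at hyperbolic times, and then by at most $\sup|\psi|$. Therefore the
  hyperbolic times of $x$ have lower density at least $2\theta$. Now
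  apply Fatou's lemma.
\end{proof}

Slow recurrence will enter only through the following two properties.
\begin{enumerate}[(R1)]
\item For almost every $x\in\Omega$, the sequence $|G(f^nx)|$ does not
  tend to zero.
\item There is $\eta>0$ such that
  $\limsup_n\nu_n(\{|G|<\eta\})\le\theta$ for every test pair.
\end{enumerate}

\begin{lemma}\label{le:SR}
  Condition \eqref{eq:SR} implies (R1) and (R2).
\end{lemma}

\begin{proof}
  Take $\epsilon$ and $\delta$ as in \eqref{eq:SR}, and $x\in\Omega$.
  The terms of that sum are non-negative, and each visit to the
  $\delta/e$-neighborhood of $\sing$ contributes at least $1$. In $V$,
  outside this neighborhood, $|G|$ is bounded away from zero. Moreover,
  $|G(f^nx)|\asymp|G(\phi_{\lfloor nT\rfloor}x)|$. So there is
  $\eta>0$, independent of $x$, such that $\{n:|G(f^nx)|<\eta\}$ has
  upper density at most $C\epsilon$. Choose $\epsilon$ with
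  $C\epsilon\le\theta$. As $\theta<1$, this gives (R1), and Fatou's
  lemma gives (R2).
\end{proof}

\subsection{Backward contraction}

Fix a test pair. The sets $K_n=\{y\in D:d_*(y,K)\le e^{-cn}\}$ decrease
to $K$. In the next two lemmas $n$ is so large that
$K_n\cap\partial D=\emptyset$, and $x\in K\cap H_n$. We denote by $B$
the open ball of radius $r$ about $z=f^nx$ for the intrinsic
$*$-distance of $f^nD$.

\begin{lemma}\label{le:back}
  There is $C_1>0$ such that, if $r$ is small enough, then for all
  $y\in f^{-n}B$, $v\in T_yD$ and $0\le k\le n$,
  \begin{equation}\label{eq:back}
    |Df^kv|_*\le C_1e^{-c(n-k)}|Df^nv|_\perp,
    \qquad d_*(f^ky,f^kx)\le e^{-c(n-k)}.
  \end{equation}
  In particular $f^{-n}B\subset K_n$, and $B$ misses the boundary of
  $f^nD$. Neither $C_1$ nor the bound on $r$ depends on $D$, $K$, $x$
  or $n$.
\end{lemma}

\begin{proof}
  Take $\delta\in(0,1)$ such that $\psi$ differs by at most $c$ at
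  points within $*$-distance $\delta$ of each other. Call $y\in D$
  \emph{close} if $d_*(f^ky,f^kx)\le\delta$ for $0\le k\le n$. Let $y$
  be close, $v\in T_yD$ and $v_k=Df^kv$. By (C1) we may apply
  \eqref{eq:step} at each step. We get first
  \[
    |v_k|_\perp\le e^{S_{n-k}\psi(f^kx)+2c(n-k)}|v_n|_\perp
    \le e^{-c(n-k)}|v_n|_\perp,
  \]
  and then
  \[
    |v_k|_*\le2|v_0|_\perp+C\sum_{i<k}|v_i|_\perp
    \le C_1e^{-c(n-k)}|v_n|_\perp .
  \]
  Let $r<\delta/C_1$, and let $\gamma$ be a path in $D$ starting at $x$
  such that $f^n\gamma$ has $*$-length less than $r$. If an initial
  segment of $\gamma$ consists of close points, its image under $f^k$
  has $*$-length less than $\delta e^{-c(n-k)}$, for every $k\le n$.
  These inequalities are strict, so the maximal such segment is all of
  $\gamma$. This proves \eqref{eq:back}.
\end{proof}

\subsection{Plaques and bounded distortion}

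Let $z\in f(V)$ be a regular point with $G(z)\in\cC_a(z)$, and put
$P_z=E^s_z\oplus\RR G(z)$. A \emph{plaque centered at $z$} is a $C^2$
disk $\Delta\subset V\setminus\sing$ with the following properties.
\begin{itemize}
\item $T_w\Delta\oplus\RR G(w)\subset\cC_a(w)$ for all $w\in\Delta$.
\item In the exponential chart at $z$, the disk $\Delta$ is the graph
  of a map $g$ from the ball of radius $\rho|G(z)|$ in $P_z^\perp$ to
  $P_z$, with $g(0)=0$ and $\|Dg\|\le C_2$.
\end{itemize}
We write $\frac12\Delta$ for the part of $\Delta$ over the ball of half
the radius. The constant $C_2$ is determined in the next proof. The
constant $\rho\in(0,1)$ is then fixed, small enough for that proof and
for the proof of Proposition~\ref{pr:ac}.

\begin{lemma}\label{le:plaque}
  The ball $B$ contains a plaque centered at $z$. The density of
  $f^n_*m$ with respect to $\vol$ varies on $B$ by a factor of at most
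  $C$.
\end{lemma}

\begin{proof}
  Let $w\in B$. By \eqref{eq:back} with $k=n$, the angle between $T_wB$
  and $G(w)$ is bounded below. The sum of these spaces lies in
  $\cC_a(w)$, so the angle between $T_wB$ and $P_w$ is bounded below
  too. Fix $r$ so small that, throughout $B$, the norms $|G(w)|$ and
  $|G(z)|$ agree up to a factor $2$, and $P_w$ is nearly parallel to
  $P_z$ in the chart at $z$.

  The orthogonal projection $B\to P_z^\perp$ is then a local
  diffeomorphism, and its local inverses have derivative bounded by a
  uniform constant $C_2$. Let $2C_2\rho<r$. Since $B$ misses the
  boundary of $f^nD$, every radial segment of length $\rho|G(z)|$ in
  $P_z^\perp$ lifts to a path in $B$ starting at $z$. These lifts form
  the plaque.

  For $y\in f^{-n}B$ put $F_y=T_yD\oplus\RR G(y)$. The angles between
  $G$ and the disk are bounded below at both $y$ and $f^ny$. Hence
  \[
    |\det Df^n|_{T_yD}|\asymp|\det Df^n|_{F_y}|\cdot
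    \frac{|G(y)|}{|G(f^ny)|}.
  \]
  By \eqref{eq:back} and Lemma~\ref{le:jac}, each of the three
  quantities on the right changes by a bounded factor when $y$ is
  replaced by $x$.
\end{proof}

\section{Lebesgue measure at hyperbolic times}\label{sec:leb}

For a Borel set $Z\subset M$ define
\[
  \tau(Z)=\sup\left\{\frac{\vol(Z\cap\frac12\Delta)}{\vol(\Delta)}:
  \ \Delta\text{ is a plaque centered at a point of }Z\right\},
\]
with $\sup\emptyset=0$. We prove \eqref{eq:idea} by comparing each of
its sides with $\tau(Z)$.

\subsection{Pushing forward a disk}

\begin{proposition}\label{pr:push}
  For every test pair and every Borel set $Z$ we have
  $\limsup_n\nu_n(Z)\le C\tau(Z)$.
\end{proposition}

\begin{proof}
  Let $n$ be large. All balls below are open and refer to the intrinsic
  $*$-distance of $f^nD$. Choose a maximal $\rho/4$-separated set
  $\{z_i\}$ in $Z\cap f^n(K\cap H_n)$, and let $\Delta_i$ be the plaque
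  at $z_i$ given by Lemma~\ref{le:plaque}. The balls of radius $\rho/4$
  about the $z_i$ cover $Z\cap f^n(K\cap H_n)$ and lie in the disks
  $\frac12\Delta_i$. The balls $B_i$ of radius $\rho/8$ are disjoint.
  Each $B_i$ contains the part of $\Delta_i$ over a ball of radius
  $\rho|G(z_i)|/C$, so $\vol(\Delta_i)\le C\vol(B_i)$. By bounded
  distortion,
  \[
    m(K\cap H_n\cap f^{-n}Z)
    \le\sum_im\big(f^{-n}(Z\cap\tfrac12\Delta_i)\big)
    \le C\tau(Z)\sum_im(f^{-n}B_i)\le C\tau(Z)\,m(K_n).
  \]
  Since $m(K_n)\to m(K)=1$, averaging over $n$ finishes the proof.
\end{proof}

\subsection{Saturation by stable sets}

Let $W(Z)$ be the set of points $y\in M$ for which there are $x\in Z$
and $|t|\le1$ with
\begin{equation}\label{eq:W}
  d(f^ky,f^k\phi_tx)\le\omega^k\qquad\text{for all }k\ge0 .
\end{equation}
Such points $x$ and $y$ belong to the same basin, or both to none.
Define $W_n(Z)$ in the same way, requiring \eqref{eq:W} only for
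$k\le n$. If $Z$ is Borel, then $W(Z)$ is analytic, hence Lebesgue
measurable. If $Z$ is compact, then $W(Z)$ and $W_n(Z)$ are compact and
$W_n(Z)\downarrow W(Z)$. Likewise, if $Z_j\downarrow Z$ are compact,
then $W(Z_j)\downarrow W(Z)$.

\begin{proposition}\label{pr:ac}
  For each $\eta\in(0,1)$ there is $C_\eta>0$ such that
  $\tau(Z)\le C_\eta\Leb(W(Z))$ for all Borel sets
  $Z\subset\{|G|\ge\eta\}$.
\end{proposition}

\begin{proof}
  Let $\Delta$ be a plaque centered at $z$, with $|G(z)|\ge\eta$. Its
  volume is bounded below in terms of $\eta$. By inner regularity, it
  suffices to prove $\vol(Z)\le C_\eta\Leb(W_n(Z))$ for all compact
  $Z\subset\frac12\Delta$ and all $n$.

  \emph{A box around $\Delta$.} In the exponential chart at $z$,
  consider
  \[
    \Psi(w,t,u)=\phi_t(w)+u,\qquad
    w\in\Delta,\quad|t|\le\rho,\quad u\in E^s_z,\quad|u|\le\rho .
  \]
  In the variables $(w,|G(z)|t,u)$, the map $w+tG(z)+u$ is uniformly
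  bi-Lipschitz, and $\Psi$ differs from it by a $C\rho$-Lipschitz map.
  So, for $\rho$ small, $\Psi$ is a uniformly bi-Lipschitz $C^2$
  embedding onto a box $Q\subset V$. The slices
  $S_u=\Psi(\cdot,\cdot,u)$ are tangent to $\cC_1$. The set
  $Z'=\bigcup_{|t|\le\rho/2}\phi_t(Z)\subset S_0$ lies at distance at
  least $\eta/C$ from $\partial Q$, and
  $\vol(Z')\ge\eta\vol(Z)/C$.

  \emph{Moving between slices.} Fix once and for all a smooth
  $d_s$-dimensional bundle $\tilde E$ near $V$ that meets $\cC_{1/a}$
  only at zero. The bundle $E_n=Df^{-n}\tilde E$ is of class $C^1$. By
  (C1) it also meets $\cC_{1/a}$ only at zero, so it is uniformly
  transverse to the slices. By (C1) and (C2),
  $|Df^kv|\le\omega^k|v|$ for $v\in E_n$ and $k\le n$.

  Given $u\in E^s_z$, project the constant field $u$ onto $E_n$ along
  the slices. This gives a $C^1$ vector field $X$ on $Q$ with
  $|X|\le C|u|$. If $|u|\le\eta/C$, its flow $h_s$ is defined near $Z'$
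  for $0\le s\le1$, takes $S_0$ into $S_{su}$, and satisfies
  $d(f^ky,f^kh_1y)\le\omega^k$ for $k\le n$. Thus $h_1$ maps $Z'$
  injectively into $W_n(Z)\cap S_u$.

  \emph{The Jacobian of $h_1$.} The field $Y=f^n_*X$ is of class $C^1$,
  lies in $\tilde E$ and satisfies $|Y|\le C$. For $v$ tangent to
  $S_0$, the vector $\xi(s)=Df^nDh_sv$ lies in $\cC_1$ and solves the
  variational equation $\nabla_s\xi=\nabla_\xi Y$. Let $\Pi$ be the
  orthogonal projection onto $\tilde E^\perp$. Then
  $|\Pi\xi|\asymp|\xi|$. Differentiating $\Pi Y=0$, we find
  \[
    \nabla_s(\Pi\xi)=(\nabla_Y\Pi)\xi-(\nabla_\xi\Pi)Y,
    \qquad\text{so}\qquad|\nabla_s(\Pi\xi)|\le C|\Pi\xi| .
  \]
  Gronwall's inequality gives $|\xi(1)|\asymp|\xi(0)|$. By the chain
  rule and Lemma~\ref{le:jac}, for $y\in Z'$,
  \[
    |\det Dh_1|_{T_yS_0}|\asymp
    \frac{|\det Df^n|_{T_yS_0}|}{|\det Df^n|_{T_{h_1y}S_u}|}\asymp1 .
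  \]
  Therefore $\vol(W_n(Z)\cap S_u)\ge\vol(Z')/C$ whenever
  $|u|\le\eta/C$. Integrating over $u$ completes the proof.
\end{proof}

\section{Finitely many physical measures: proof of
  Theorem~\ref{thm:A}}\label{sec:A}

In Subsections~\ref{sec:exist} and~\ref{sec:srb} we deduce (2) from
\eqref{eq:NUE}, (R1) and (R2). By Lemma~\ref{le:SR}, this proves
(1)$\Rightarrow$(2).

\subsection{Existence, covering and finiteness}\label{sec:exist}

\begin{lemma}\label{le:key}
  There is $\kappa>0$ with the following property. For every
  flow-invariant Borel set $A$ with $\Leb(A\cap\Omega)>0$ there is an
  $f$-invariant probability measure $\bar\mu$ such that
  \[
    \Leb(W(A\cap O))\ge\kappa\qquad\text{for every open set $O$ with }
    \bar\mu(O)>1-\theta/2 .
  \]
\end{lemma}

\begin{proof}
  The regular points of $\Lambda$ are covered by countably many open
  sets foliated by admissible disks. By (R1), almost every point of
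  $A\cap\Omega$ has an $f$-iterate in one of them. Fubini's theorem
  then gives a test pair with $K\subset A$.

  Let $\bar\mu$ be the limit of a subsequence of the probability
  measures $\frac1n\sum_{j=1}^nf^j_*(m|_K)$; it is $f$-invariant. These
  measures dominate $\nu_n$. So if $O$ is as in the statement, then
  $\nu_n(M\setminus O)<\theta/2$ for all large $n$ in the subsequence.
  Let $Z=A\cap O\cap\{|G|\ge\eta\}$, with $\eta\in(0,1)$ as in (R2).
  Since $\nu_n$ is carried by $A$, Lemma~\ref{le:pliss}, (R2) and
  Propositions~\ref{pr:push} and~\ref{pr:ac} give
  \[
    \frac\theta2=2\theta-\theta-\frac\theta2
    \le\limsup_n\nu_n(Z)\le CC_\eta\Leb(W(Z)).\qedhere
  \]
\end{proof}

Let $\cR$ be the union of the basins of all ergodic measures of the
flow. For $x\in\cR$, let $\mu_x$ be the measure whose basin contains
$x$. The set $\cR$ and the map $x\mapsto\mu_x$ are Borel and
flow-invariant. By the ergodic theorem and the ergodic decomposition,
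$\cR$ has full measure for every flow-invariant probability measure.
Hence it has full measure for every $f$-invariant probability measure
$\bar\mu$, because $\frac1T\int_0^T(\phi_t)_*\bar\mu\,dt$ is
flow-invariant.

\begin{proposition}\label{pr:finite}
  There are finitely many ergodic measures $\mu_1,\dots,\mu_p$ whose
  basins meet $\Omega$ in sets of positive volume and cover almost all
  of $\Omega$.
\end{proposition}

\begin{proof}
  Suppose that $\Leb(\Omega\setminus\cR)>0$, and apply
  Lemma~\ref{le:key} to $A=M\setminus\cR$. Choose a compact set
  $Z\subset\cR$ with $\bar\mu(Z)>1-\theta/2$, and let $O_j$ be its open
  $1/j$-neighborhood. Since $W(A)\subset A$ and $W(Z)\subset\cR$,
  \[
    \kappa\le\Leb(W(A\cap O_j))
    \le\Leb\big(W(\overline{O_j})\setminus W(Z)\big)
    \xrightarrow[j\to\infty]{}0 ,
  \]
  which is absurd. So $\mu_x$ is defined for almost every $x\in\Omega$.

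  Let $P$ be the image of $\Leb|_\Omega$ under $x\mapsto\mu_x$. Let
  $\cO$ be an open set of probability measures with $P(\cO)>0$. The set
  $A=\{x\in\cR:\mu_x\in\cO\}$ satisfies $W(A)=A$, so
  Lemma~\ref{le:key} with $O=M$ gives $\Leb(A)\ge\kappa$. Disjoint sets
  $\cO$ give disjoint sets $A$. Hence the support of $P$ has at most
  $\Leb(M)/\kappa$ points, and these are the required measures.
\end{proof}

\subsection{Hyperbolicity and the SRB property}\label{sec:srb}

We use the following published results.

\begin{theorem}\label{thm:entropy}
  Let $f$ be a $C^2$ diffeomorphism of a closed manifold.
  \begin{enumerate}[(a)]
  \item \textup{(\cite[Theorem F]{CYZ}, after \cite{CCE})} Let
    $\Lambda$ be a compact invariant set with a dominated splitting
    $E\oplus F$. For Lebesgue almost every $x$ whose $\omega$-limit set
    lies in $\Lambda$, every limit point $\hat\mu$ of
    $\frac1n\sum_{i<n}\delta_{f^ix}$ satisfies
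    $h_{\hat\mu}(f)\ge\int\log|\det Df|_F|\,d\hat\mu$.
  \item \textup{(\cite{Ru78})} The entropy of an invariant probability
    measure is at most the integral of the sum of its positive Lyapunov
    exponents, counted with multiplicity.
  \item \textup{(\cite[Theorem A]{LY85})} Equality holds in (b) if and
    only if the measure has absolutely continuous conditional measures
    on unstable manifolds.
  \end{enumerate}
\end{theorem}

Let $\mu$ be one of the measures in Proposition~\ref{pr:finite}. It is
physical, and it is supported in $\Lambda$ because its basin meets $U$.
Let $\chi_1\le\dots\le\chi_{d_{cu}}$ be its exponents along $E^{cu}$.
Pick $x\in\Omega\cap B(\mu)$ for which (a) holds, and a limit point
$\hat\mu$ as in (a). Then
\[
  \mu=\frac1T\int_0^T(\phi_t)_*\hat\mu\,dt .
\]
Exponents are constant along orbits, so those of $\hat\mu$ along
$E^{cu}$ are $T\chi_i$ almost everywhere. The measures
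$(\phi_t)_*\hat\mu$ all have the same entropy for $f$. Since entropy is
affine under integrals, $h_\mu(f)=h_{\hat\mu}(f)$.

By subadditivity and \eqref{eq:NUE},
\[
  -T(\chi_1+\chi_2)\le\int\Gamma_T\,d\hat\mu\le-c_0 .
\]
So $\chi_i>0$ for $i\ge2$, and (a) gives
$h_\mu(f)\ge T\sum_i\chi_i>0$. In particular, $\mu$ is not supported at
an equilibrium. By Poincar\'e recurrence the direction of $G$ has
exponent zero, which forces $\chi_1=0$. Thus $\mu$ is hyperbolic.

The exponents along $E^s$ are negative, so (b) now yields
$h_\mu(f)=T\sum_i\chi_i$. As $h_\mu(f)=Th_\mu(\phi_1)$, this is
\eqref{eq:gibbs}. By (c), $\mu$ is an SRB measure. This proves
(1)$\Rightarrow$(2).

\subsection{The converse}\label{sec:converse}

Assume (2). For each $\mu_i$, any two exponents along $E^{cu}$ have
positive sum. By the theorems of Oseledets and Kingman, there is $S>0$
with $\int\Gamma_S\,d\mu_i\le-1$ for all $i$.

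On $\Lambda$ we have $\Gamma_{s+t}\le\Gamma_s+\Gamma_t\circ\phi_s$ and
$|\Gamma_t|\le2Lt$. Let $T\ge S$. Cut $[0,T]$ at the points of
$s+S\mathbb Z$, apply subadditivity, and average over $s\in[0,S)$. This
gives
\[
  \Gamma_T(y)\le\frac1S\int_0^T\Gamma_S(\phi_ty)\,dt+6LS
  \qquad(y\in\Lambda).
\]
By continuity, the same inequality holds near $\Lambda$ with $6LS+1$ in
place of $6LS$. Therefore every $x\in U\cap B(\mu_i)$ satisfies
\[
  \limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\Gamma_T(\phi_{jT}x)
  \le-\frac TS+6LS+1 .
\]
The right-hand side is at most $-1$ for all large $T$. The proof of
Theorem~\ref{thm:A} is complete. \qed

\section{Hyperbolic equilibria: proof of Theorem~\ref{thm:B}}
\label{sec:B}

The converse did not use \eqref{eq:SR}. So we assume \eqref{eq:NUE} and
that the equilibria in $\Lambda$ are hyperbolic, hence finite in
number, and we verify (R1) and (R2).

If $x\in\Omega$ and $|G(f^nx)|\to0$, the orbit of $x$ converges to an
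equilibrium $\sigma$ with $\Gamma_T(\sigma)\le-c_0$. Such an
equilibrium is not a sink, so its stable manifold has zero volume. This
proves (R1).

For (R2) we show that, near an equilibrium, $S_l\psi$ can be very
negative only on a thin set. Put
\[
  Z_{k,\eta}=\big\{z\in V:\ 0<|G(z)|<\eta,\
  S_l\psi(z)\le-3cl\text{ for some }k\le l\le k^2\big\}.
\]

\begin{lemma}\label{le:thin}
  For every large $k$ there is $\eta>0$ such that
  $\tau(Z_{k,\eta})\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
  Fix $k$; the symbol $o(\cdot)$ refers to $\eta\to0$. Each point of
  $Z_{k,\eta}$ is near some equilibrium $\sigma$, and we work in the
  exponential chart at $\sigma$. Let $\alpha\neq0$ be an eigenvalue of
  $A=DG(\sigma)$ with the largest real part $\beta$. Choose a
  complex-valued linear form $\ell$ of norm one with
  $\ell\circ A=\alpha\ell$. By domination, $\ell$ vanishes on
  $E^s_\sigma$. Comparing norm and spectral radius gives
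  $\Gamma_T(\sigma)\ge-2T\beta$.

  Let $z\in Z_{k,\eta}$, with $l$ as in the definition, and let
  $v=G(z)/|G(z)|$. Since $|e^{lTA}v|\ge e^{lT\beta}|\ell(v)|$,
  \[
    -3cl\ge S_l\psi(z)=l\,\Gamma_T(\sigma)+2\log|e^{lTA}v|+o(1)
    \ge2\log|\ell(v)|+o(1).
  \]
  Also $G(z)=Az+O(|z|^2)$ and $|z|\asymp|G(z)|$. So, for $\eta$ small,
  \begin{equation}\label{eq:thin}
    |\ell(v)|\le e^{-ck}\qquad\text{and}\qquad
    |\ell(z)|\le Ce^{-ck}|G(z)| .
  \end{equation}

  Now let $\Delta$ be a plaque centered at $z\in Z_{k,\eta}$, and
  identify $T_zM$ with $T_\sigma M$ by the chart. By \eqref{eq:thin},
  the norm of $\ell$ on $P_z$ is at most $Ce^{-ck}$. Its norm on
  $P_z^\perp$ is therefore at least $1/2$ when $k$ is large. The point
  of $\Delta$ over $\zeta\in P_z^\perp$ is
  $w=z+\zeta+g(\zeta)+o(|G(z)|)$. If $w\in Z_{k,\eta}$, then
  \eqref{eq:thin} at $z$ and at $w$ gives
  $|\ell(\zeta)|\le Ce^{-ck}|G(z)|$. These vectors $\zeta$ lie in a slab
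  that occupies a proportion at most $Ce^{-ck}$ of the ball of radius
  $\rho|G(z)|$.
\end{proof}

Take $k$ and $\eta$ as in the lemma, and any test pair. Suppose that
$j$ is a hyperbolic time for $x\in K$ and that
$f^jx\in\{|G|<\eta\}\setminus Z_{k,\eta}$. Then $x$ has no hyperbolic
time in $[j+k,j+k^2]$. So any $k^2$ consecutive integers contain at
most $k$ such times $j$. By Proposition~\ref{pr:push},
\[
  \limsup_n\nu_n(\{|G|<\eta\})\le\frac1k+C\tau(Z_{k,\eta})
  \le\frac1k+Ce^{-ck}.
\]
This is at most $\theta$ for large $k$, which proves (R2) and
Theorem~\ref{thm:B}. \qed

\section{An example}\label{sec:ex}

We justify the last claim of Remark~\ref{rmk:T}.

\begin{example}[The converse fails for the time-one map]\label{ex:T}
  Let $A_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
  Suspend the automorphism $A_0\times A_0$ of $\mathbb T^4$ with a
  constant irrational roof $R$. The resulting Anosov flow has an
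  ergodic invariant volume, so (2) holds with $\Omega=\Lambda=M$. Its
  exponents are $0$ and $\pm\chi$, for some $\chi>0$.

  The two factors give two stable and two unstable line fields. Choose
  a metric in which these lines and $G$ are orthogonal, $|G|=1$, and
  the stable lines contract at the constant rate $\chi$. Let the
  unstable lines have the instantaneous rates
  $\chi(1\pm1.9\cos(2\pi s/R))$ at height $s$; this is possible because
  the cosine has mean zero. These rates exceed $-\chi$, so
  \eqref{eq:ph} holds.

  Testing on the planes spanned by $G$ and an unstable line, we get at
  height $s$
  \[
    \Gamma_1\ge-\chi+1.9\,\chi
    \left|\int_s^{s+1}\cos(2\pi t/R)\,dt\right| .
  \]
  Heights are equidistributed along every orbit of $\phi_1$. Hence the
  averages of the right-hand side converge to
  $\chi\big(\frac{3.8}{\pi}\cdot\frac{\sin(\pi/R)}{\pi/R}-1\big)$,
  which is positive for large $R$. So \eqref{eq:NUE} with $T=1$ fails
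  at every point.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABV} J.~F. Alves, C.~Bonatti and M.~Viana, \emph{SRB measures
    for partially hyperbolic systems whose central direction is mostly
    expanding}, Invent. Math. 140 (2000), 351--398.

\bibitem{ADLP} J.~F. Alves, C.~L. Dias, S.~Luzzatto and V.~Pinheiro,
  \emph{SRB measures for partially hyperbolic systems whose central
    direction is weakly expanding}, J. Eur. Math. Soc. 19 (2017),
  2911--2946.

\bibitem{AS} V.~Araujo and L.~Salgado, \emph{Mostly nonuniformly
    sectional expanding systems}, arXiv:2508.06233.

\bibitem{ASS} V.~Araujo, L.~Salgado and S.~Sousa, \emph{Physical
    measures for mostly sectionally expanding flows}, Proc. Edinb.
  Math. Soc.; arXiv:2205.04207.

\bibitem{BNNT} P.~G. Barrientos, F.~Nakamura, Y.~Nakano and
  H.~Toyokawa, \emph{Finitude of physical measures for random maps},
  arXiv:2209.08714.

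\bibitem{BR75} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of
    Axiom A flows}, Invent. Math. 29 (1975), 181--202.

\bibitem{BY} D.~Burguet and D.~Yang, \emph{SRB measures for mostly
    expanding partially hyperbolic diffeomorphisms via the variational
    approach}, arXiv:2311.14433.

\bibitem{CM} Y.~Cao and Z.~Mi, \emph{Physical measures for partially
    hyperbolic systems with $u$-definite subbundles}, arXiv:2610.24743.

\bibitem{CCE} E.~Catsigeras, M.~Cerminara and H.~Enrich, \emph{The
    Pesin entropy formula for $C^1$ diffeomorphisms with dominated
    splitting}, Ergodic Theory Dynam. Systems 35 (2015), 737--761.

\bibitem{CYZ} S.~Crovisier, D.~Yang and J.~Zhang, \emph{Empirical
    measures of partially hyperbolic attractors}, Comm. Math. Phys. 375
  (2020), 725--764; arXiv:1811.12472.

\bibitem{GY18} S.~Gan and D.~Yang, \emph{Morse--Smale systems and
    horseshoes for three dimensional singular flows}, Ann. Sci. \'Ec.
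  Norm. Sup\'er. 51 (2018), 39--112.

\bibitem{Go07} N.~Gourmelon, \emph{Adapted metrics for dominated
    splittings}, Ergodic Theory Dynam. Systems 27 (2007), 1839--1849.

\bibitem{LY85} F.~Ledrappier and L.-S. Young, \emph{The metric entropy
    of diffeomorphisms. I}, Ann. of Math. 122 (1985), 509--539.

\bibitem{LeYa17} R.~Leplaideur and D.~Yang, \emph{SRB measures for
    higher dimensional singular partially hyperbolic attractors}, Ann.
  Inst. Fourier 67 (2017), 2703--2717.

\bibitem{Pi11} V.~Pinheiro, \emph{Expanding measures}, Ann. Inst. H.
  Poincar\'e Anal. Non Lin\'eaire 28 (2011), 889--939.

\bibitem{Pl72} V.~A. Pliss, \emph{On a conjecture of Smale}, Differ.
  Uravn. 8 (1972), 268--282.

\bibitem{PS72} C.~Pugh and M.~Shub, \emph{Ergodicity of Anosov
    actions}, Invent. Math. 15 (1972), 1--23.

\bibitem{Ru78} D.~Ruelle, \emph{An inequality for the entropy of
    differentiable maps}, Bol. Soc. Brasil. Mat. 9 (1978), 83--87.

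\bibitem{Si72} Ya.~G. Sinai, \emph{Gibbs measures in ergodic theory},
  Russian Math. Surveys 27 (1972), no.~4, 21--69.

\bibitem{St81} E.~Straube, \emph{On the existence of invariant,
    absolutely continuous measures}, Comm. Math. Phys. 81 (1981),
  27--30.

\end{thebibliography}

\end{document}
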